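\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{A Short Proof of the Minimax Slope Rate and the Support Boundary under Weak Gaussian Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Gaussian/probit selection model with unknown scale and unknown covariate density, Song (2026) proved that the minimax squared risk for the outcome slopes has order $n^{-2/3}$, and that slopes of size $b_n$ admit uniform support recovery exactly when $n^{1/3}b_n\to\infty$. We give a short proof of these results at full strength, including the underlying inverse bound, matching path and exponential tails. We measure the distance between two models by the supremum norm of the difference of their selection indices and conditional cumulants. Such a difference satisfies a Markov-type inequality, so it can be detected on one cell of a fixed partition of the covariate cube. A minimum-distance estimator based on a fixed number of bounded moments is then optimal by Hoeffding's inequality, and no entropy bound or pairwise test is needed. The argument also settles the known-scale case.
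\end{abstract}

\noindent\textbf{Keywords:} sample selection, minimum distance, Markov inequality, Hellinger distance, minimax rates, support recovery.

\section{Introduction}
In the selection model of \citet{Heckman1979}, the outcome slopes are identified without an exclusion restriction. Identification then rests on the curvature of the respondent mean and the skewness of the respondent outcome, and both fade when selection is weak. \citet{Song2026} determined the price: the slopes can be estimated uniformly at rate $n^{-1/3}$ and no faster, and the same order governs exact support recovery.

Song's proof, the only earlier one we know of, has five technical stages. They are $L^2$ projections for an inverse bound, transform uniqueness for a matching path, a differentiable Hilbert-space chart for the root density, a Euclidean embedding with local packing bounds, and a tournament of robust tests. The last three serve to control a set of comparisons that grows with $n$.

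We use instead a single distance $\delta$, the largest difference over the covariate cube in the selection index, the respondent mean, the respondent variance and the coefficient of the third cumulant. Two calculations about $\delta$ drive the proof. A second-order expansion of the explicit log density shows that Hellinger distance is at most $C\delta$. A second difference along one line shows that the four differences have \emph{gradients} of size at most $C\delta$. Hence one of four conditional moments differs by at least $c\delta$, with constant sign, throughout a cell of a fixed partition. Averaging over that cell detects the difference however the covariates are distributed inside it. Averaging under the design law bounds Hellinger distance from below. Averaging over the sample bounds the error of a minimum-distance estimator. The matching path reduces to three subtractions.

We prove Theorems 3.1, 3.2, 4.1 and 5.1 and Corollaries 4.2--4.4 of \citet{Song2026}, and use no result of that paper. Beyond calculus, the only external input is Hoeffding's inequality. We also determine the known-scale rates, which were left open there.

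\paragraph{Related work.}
Several ingredients are taken from \citet{Song2026}: the cumulant coordinates, the splitting of the mean and variance differences in Lemma~\ref{lem:markov}, the three inequalities in \eqref{eq:mechanism} that explain the exponent, and the matching path with its two-point consequences. Lemma~\ref{lem:density} is a pointwise version, with a different proof, of the Lipschitz bound in Song's Lemma C.1. The cancellation behind it is familiar from singular selection likelihoods \citep{LeeChesher1986,RCBR2000} and from the centered skew-normal parametrization \citep{Azzalini1985,HallinLey2014}. The new steps are the gradient bound and the separating cell of Lemma~\ref{lem:cell}. They replace Song's projections and embedding, as well as the $T$-estimator of \citet{Birge2006} used there.

For finite mixtures, minimum-distance and moment estimators attain singular minimax rates \citep{HeinrichKahn2018,WuYang2020}, and distances between laws are comparable to moment distances \citep{Doss2023,Wei2023}. We follow that pattern, with the added difficulty of an unknown, nonsmooth design. Conditionally centered cell statistics appear in \citet{Andrews1988}. Indicator instruments appear in \citet{DominguezLobato2004}, who warn that finitely many instruments can lose identification; Lemma~\ref{lem:cell} rules this out here. Deducing a norming mesh from a Markov inequality is a standard device for polynomials \citep{CalviLevenberg2008,BrudnyiYomdin2016}, which we apply to differences in a nonlinear family.

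Section~\ref{sec:model} fixes the model. Sections~\ref{sec:geometry}--\ref{sec:support} state the results on geometry, estimation and support, and Section~\ref{sec:restricted} treats known sign and scale. The proofs are in Appendices~\ref{app:metric}--\ref{app:restricted}.

\section{The observed experiment and the cumulant distance}\label{sec:model}
Let $\nu$ be the uniform probability on $D=[-1,1]^d$. We observe $n$ independent copies of $(X,R,RY)$, where
\[
 Y=m(X)+\sigma\varepsilon,\quad R=\one\{t(X)+U>0\},\qquad
 m(x)=\beta_0+\beta_s^Tx,\quad t(x)=\gamma_0+g^Tx .
\]
The errors $(\varepsilon,U)$ are standard bivariate normal with correlation $\rho$ and are independent of $X$. The parameter $\theta=(\beta_0,\beta_s,\gamma_0,g,\sigma,\rho)$ ranges over a fixed compact box $\Theta$ on which $\sigma>0$ and $|\rho|<1$. The covariate has an unknown density $f$ with respect to $\nu$. It belongs to the class $\mathcal F$ of measurable densities with $\ell\le f\le u$, where $0<\ell\le1\le u$.

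Put $a=\sigma\rho$. Given $X=x$, nonresponse has probability $\Phi(-t)$ and respondents have subdensity
\begin{equation}\label{eq:q}
 q_\theta(y\mid x)=\frac1\sigma\phi\Big(\frac{y-m}\sigma\Big)\Phi(\omega),
 \qquad \omega=\frac{t+a(y-m)/\sigma^2}{\sqrt{1-a^2/\sigma^2}},
\end{equation}
with $m=m(x)$ and $t=t(x)$. We write $H_f(\theta,\theta')$ for the $L^2$ distance between the root densities of $(X,R,RY)$ under $\theta$ and $\theta'$, with the same $f$. Positive constants $A,C,c$ and implied constants depend only on $d,\ell,\Theta$ and, when it is assumed, on the base point of Assumption~\ref{ass:weak}.

Let $\lambda=\phi/\Phi$, $h=-\lambda'$ and $\kappa=\lambda''$. Exponential tilting shifts the mean of $U$ by $sa$, so
\begin{equation}\label{eq:mgf}
 \E(Re^{sY}\mid X=x)=e^{sm+s^2\sigma^2/2}\,\Phi(t+sa).
\end{equation}
The first three cumulants of $Y$ given $R=1$ and $X=x$ are therefore
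\[
 M=m+a\lambda(t),\qquad V=\sigma^2-a^2h(t),\qquad a^3\kappa(t).
\]
Define the \emph{cumulant distance} by
\[
 z_\theta(x)=\big(t(x),M(x),V(x),a^3\big),\qquad
 \delta(\theta,\theta')=\max_{x\in D}\|z_\theta(x)-z_{\theta'}(x)\|_\infty .
\]
By compactness, $\delta$ is bounded and $\delta(\theta,\theta')\le C\|\theta-\theta'\|$.

The support $S(\theta)$ is the set of $j\in\{1,\dots,d\}$ with $\beta_j\ne0$. The class $\Theta(b)$ consists of the $\theta\in\Theta$ with $|\beta_j|\ge b$ for all $j\in S(\theta)$. Only the lower bounds use the next condition.

\begin{assumption}[Weak neighborhood]\label{ass:weak}
The box $\Theta$ contains a neighborhood of a point with $\beta_0=0$, $\beta_s=g=0$, $\rho=0$, $\gamma_0=t_0$ and $\sigma=\sigma_0$. We put $h_0=h(t_0)$.
\end{assumption}

\section{Cumulant and slope geometry}\label{sec:geometry}
\begin{theorem}[Equivalence of distances]\label{thm:metric}
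For all $\theta,\theta'\in\Theta$ and $f\in\mathcal F$,
\[
 c\,\delta(\theta,\theta')\le H_f(\theta,\theta')\le C\,\delta(\theta,\theta').
\]
\end{theorem}

\begin{theorem}[Inverse modulus]\label{thm:modulus}
For all $\theta,\theta'\in\Theta$ and $f\in\mathcal F$,
\[
 \|\beta_s-\beta_s'\|\le CH_f(\theta,\theta')^{2/3}.
\]
If one of the two parameters has $g=0$, or $\|g\|\ge g_0>0$, or $|a|\ge a_0>0$, the exponent $2/3$ may be replaced by $1$, with $C$ depending also on $g_0$ or $a_0$.
\end{theorem}

With $v=|a-a'|$ and $G=\|g\|$, the exponent comes from the inequalities
\begin{equation}\label{eq:mechanism}
 v^3\le4\delta,\qquad vG^2\le C\delta,\qquad \|\beta_s-\beta_s'\|\le C\delta+vG,
\end{equation}
which Lemma~\ref{lem:markov} proves together with the gradient bound. Song's path shows that the exponent is sharp.

\begin{theorem}[Matching path]\label{thm:path}
Under Assumption~\ref{ass:weak}, define $\theta_{k,r}$ for $k=1,2$ by
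\[
 t(x)=t_0+rx_1,\quad a=kr,\quad \sigma^2=\sigma_0^2+h_0k^2r^2,\quad
 m(x)=(1-k)r\{\lambda(t_0)-h_0rx_1\}.
\]
For all small $r>0$, both parameters lie in $\Theta$ and have $\rho>0$. Their slope vectors are $0$ and $(h_0r^2,0,\dots,0)$, and
\[
 cr^3\le H_f(\theta_{1,r},\theta_{2,r})\le Cr^3\qquad(f\in\mathcal F).
\]
Hence, for each $j\ge1$, $\sup\{|\beta_j-\beta_j'|:H_f(\theta,\theta')\le\epsilon\}$ has order $\epsilon^{2/3}$ as $\epsilon\downarrow0$.
\end{theorem}

\section{Minimum-distance estimation and slope rates}\label{sec:estimation}
\subsection{Bounded moments on a fixed partition}
For $L\ge1$ and $j=0,1,2,3$, define the observable statistics and their conditional means
\[
 T_j=RY^j\one\{|Y|\le L\},\qquad
 \tau_{\theta,j}(x)=\int_{-L}^Ly^jq_\theta(y\mid x)\,dy .
\]

\begin{lemma}[A separating cell]\label{lem:cell}
There are $L\ge1$, $c_*>0$ and a partition $\mathcal B$ of $D$ into $J$ cubes of equal size, all depending only on $d$ and $\Theta$, with the following property. For any $\theta,\theta'\in\Theta$ there are an index $j$, a cell $B\in\mathcal B$ and a sign such that
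\[
 \pm\{\tau_{\theta,j}(x)-\tau_{\theta',j}(x)\}\ge c_*\,\delta(\theta,\theta')\qquad\text{for every }x\in B .
\]
\end{lemma}

Neither the partition nor the truncation level changes with $n$.

\subsection{The estimator}
Let $T_{ij}$ be the value of $T_j$ at the $i$th observation, and set
\[
 W_n(\vartheta)=\max_{B\in\mathcal B,\ 0\le j\le3}
 \Big|\frac1n\sum_{i=1}^n\one_B(X_i)\{T_{ij}-\tau_{\vartheta,j}(X_i)\}\Big| .
\]
Fix a finite ordered set $\Theta_n\subset\Theta$ that comes within Euclidean distance $n^{-1/2}$ of every point of $\Theta$. Let $\widehat\theta_n$ be the first minimizer of $W_n$ on $\Theta_n$, and let $\widehat\beta_s$ be its slope vector. This estimator is Borel, takes finitely many values and does not involve $f$.

\subsection{Uniform risk bounds}
\begin{theorem}[Exponential tails]\label{thm:estimator}
For all $\theta\in\Theta$, $f\in\mathcal F$, $n\ge1$ and $w>0$,
\begin{equation}\label{eq:tail}
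 \Prob\{\delta(\widehat\theta_n,\theta)>w/\sqrt n\}\le Ae^{-cw^2},
 \qquad \E\,\delta(\widehat\theta_n,\theta)^2\le C/n .
\end{equation}
The same bounds hold with $H_f$ or $H_1$ in place of $\delta$, and
\begin{equation}\label{eq:slopetail}
 \Prob\{\|\widehat\beta_s-\beta_s\|>wn^{-1/3}\}\le Ae^{-cw^3}.
\end{equation}
\end{theorem}

\begin{corollary}[Minimax slope risk]\label{cor:minimax}
For all $n\ge1$, $\sup_{f,\theta}\E\|\widehat\beta_s-\beta_s\|^2\le Cn^{-2/3}$. Under Assumption~\ref{ass:weak}, every estimator has maximal squared slope risk at least $cn^{-2/3}$, even if $f$ is fixed and known.
\end{corollary}

\begin{corollary}[Small selection slopes]\label{cor:transition}
At a true parameter with $\|g\|=G$,
\[
 \E\|\widehat\beta_s-\beta_s\|^2\le C\big[n^{-1}+\min\{G^2n^{-1/3},\,n^{-1}G^{-2}\}\big],
\]
where the minimum is zero if $G=0$. In particular, the risk is at most $C(1+K^2)/n$ when $G\le Kn^{-1/3}$. In each of the three linear cases of Theorem~\ref{thm:modulus}, $\Prob\{\|\widehat\beta_s-\beta_s\|>w/\sqrt n\}\le Ae^{-cw^2}$.
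\end{corollary}

\section{The support-separation boundary}\label{sec:support}
\begin{theorem}[Support recovery]\label{thm:support}
Let Assumption~\ref{ass:weak} hold and let $(b_n)$ be a given positive sequence. Some rule recovers $S(\theta)$ with error probability tending to zero, uniformly over $f\in\mathcal F$ and $\theta\in\Theta(b_n)$, if and only if $n^{1/3}b_n\to\infty$. The rule $\{j\ge1:|\widehat\beta_j|>b_n/2\}$ has error at most $Ae^{-cnb_n^3}$. Along any subsequence on which $nb_n^3$ is bounded, the minimax error has a positive lower limit, even if $f$ is fixed and known.
\end{theorem}

\section{Known sign and known scale}\label{sec:restricted}
Part (i) below is due to Song. Parts (ii) and (iii) answer the question in Remark G.5 of \citet{Song2026}.

\begin{proposition}[Restricted classes]\label{prop:restricted}
Let Assumption~\ref{ass:weak} hold. On each of the following subclasses of $\Theta$, the minimax squared slope risk has order $n^{-2\eta}$, and uniform support recovery is possible if and only if $n^\eta b_n\to\infty$:
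\begin{itemize}
\item[(i)] $\{\rho\ge0\}$ or $\{\rho\le0\}$, with $\eta=1/3$;
\item[(ii)] $\{\sigma=\sigma_0\}$, with $\eta=1/3$;
\item[(iii)] $\{\sigma=\sigma_0,\ \rho\ge0\}$ or $\{\sigma=\sigma_0,\ \rho\le0\}$, with $\eta=3/8$.
\end{itemize}
Only the part of the weak neighborhood inside the subclass is used.
\end{proposition}

\section{Discussion}
The design enters the proofs only through the bound $\Prob(X\in B)\ge\ell/J$ for the cells of one finite partition. The results therefore hold for any design law on $D$, even a discrete one, that gives each cell a fixed positive mass. The upper density bound $u$ is never used.

Our estimator differs from Song's, and like it is meant to establish rates. We have not optimized $J$ or $L$, and we do not propose the grid search as a practical algorithm. Song's secondary results on confidence regions, exclusion restrictions and fixed-strength subclasses are not revisited beyond what is stated above.

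\appendix
\section{Proof of the cumulant comparison}\label{app:metric}
For a pair $\theta,\theta'\in\Theta$, we write $\delta=\delta(\theta,\theta')$ and let $\Delta$ denote the value at $\theta$ minus the value at $\theta'$. We use that a locally Lipschitz map is Lipschitz on every compact set, convex or not. The first lemma is classical \citep{Sampford1953}; we include a proof for completeness.

\begin{lemma}[Inverse Mills ratio]\label{lem:mills}
On $\R$ we have $h=\lambda(t+\lambda)$, $0<h<1$, $\kappa>0$ and $\lambda+\kappa\le C(1+|t|)$.
\end{lemma}
\begin{proof}
Differentiation gives $h=\lambda(t+\lambda)$ and $\kappa=h(t+2\lambda)-\lambda$. By \eqref{eq:mgf} with $Y=U$, $1-h(t)=\operatorname{Var}(U\mid U>-t)>0$. Write $1/\lambda(t)=I(t)=\int_0^\infty e^{ts-s^2/2}\,ds$. Then $h=I'/I^2>0$, and the growth bounds follow from $|\lambda'|<1$. Finally, $I^3\kappa=2I'^2-II''$. Write this as a symmetric double integral in $(s_1,s_2)$ and substitute $s_1=p(1+r)$, $s_2=p(1-r)$:
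\[
 I^3\kappa=\int_0^\infty2p^3e^{2tp-p^2}\int_{-1}^1(1-3r^2)e^{-p^2r^2}\,dr\,dp .
\]
Integration by parts turns the inner integral into $2p^2\int_{-1}^1r^2(1-r^2)e^{-p^2r^2}\,dr>0$.
\end{proof}

\begin{lemma}[Pointwise density bound]\label{lem:density}
For all $x\in D$ and $y\in\R$,
\[
 |\Delta q(y\mid x)|+|\Delta\sqrt{q(y\mid x)}|\le C\delta e^{-cy^2}.
\]
\end{lemma}
\begin{proof}
Regard $\Lambda=\log q$ as a function of $y$ and four free variables $(t,M,V,a)$, by substituting $m=M-a\lambda(t)$ and $\sigma^2=V+a^2h(t)$ in \eqref{eq:q}. It is smooth on the open set $\Omega=\{V>a^2(1-h(t))\}$, where $\sigma^2>a^2$. Decreasing $|a|$ does not leave $\Omega$. Since $\omega$ is affine in $y$, Lemma~\ref{lem:mills} shows that $\Lambda$ and its parameter derivatives of order at most three are $O((1+|y|)^4)$, locally uniformly on $\Omega$.

Fix $t,M,V,y$, and put $e=(y-M)/\sqrt V$ and $\alpha=a/\sqrt V$. With $\lambda$ and $h$ evaluated at $t$, we have $\sigma^2=V(1+\alpha^2h)$ and $y-m=\sqrt V(e+\alpha\lambda)$. Up to $O(\alpha^3)$, we get $\omega=t+\alpha e+\alpha^2(\lambda+t/2)$ and
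\begin{align*}
 -\log\sigma&=-\tfrac12\log V-\tfrac12\alpha^2h,\\
 -(y-m)^2/(2\sigma^2)&=-\tfrac12e^2-\alpha\lambda e+\tfrac12\alpha^2(he^2-\lambda^2),\\
 \log\Phi(\omega)&=\log\Phi(t)+\alpha\lambda e+\tfrac12\alpha^2(2\lambda^2+\lambda t-he^2).
\end{align*}
In the sum, the terms in $\alpha$ cancel, and so do those in $\alpha^2$ because $h=\lambda(t+\lambda)$. Thus $\partial_a\Lambda=\partial_a^2\Lambda=0$ at $a=0$. Taylor's theorem gives $|\partial_a\Lambda|\le Ca^2(1+|y|)^4$, locally uniformly on $\Omega$.

Since $3\int_{a'}^as^2\,ds=a^3-a'^3$, the function $\Lambda/(1+|y|)^4$ is locally bounded and locally Lipschitz in $(t,M,V,a^3)$, uniformly in $y$. On the compact set of values $z_\theta(x)$ this yields $|\Delta\Lambda|\le C\delta(1+|y|)^4$. Now apply $|e^s-e^{s'}|\le|s-s'|\max(e^s,e^{s'})$ to $\Lambda$ and to $\Lambda/2$, and use the bound $q\le Ce^{-cy^2}$ from \eqref{eq:q}.
\end{proof}

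\begin{lemma}[Markov-type inequality]\label{lem:markov}
Each coordinate of $z_\theta-z_{\theta'}$ has gradient at most $C\delta$ on $D$, and \eqref{eq:mechanism} holds.
\end{lemma}
\begin{proof}
All estimates are uniform on $D$. The function $\Delta t$ is affine and bounded by $\delta$, so $\Delta g=O(\delta)$. Hence $\Delta\lambda(t)$, $\Delta h(t)$ and their gradients are $O(\delta)$. Write
\begin{align*}
 \Delta M&=F_1+a'\,\Delta\lambda(t),& F_1&=\Delta m+(\Delta a)\lambda(t),\\
 \Delta V&=F_2-a'^2\,\Delta h(t),& F_2&=\Delta(\sigma^2)-\Delta(a^2)\,h(t).
\end{align*}
Then $F_1$ and $F_2$ are $O(\delta)$, and it remains to bound their gradients. We have
\[
 \nabla F_1=\Delta\beta_s-(\Delta a)h(t)g,\qquad
 \nabla^2F_1=(\Delta a)\kappa(t)gg^T,\qquad
 \nabla F_2=\Delta(a^2)\kappa(t)g .
\]
If $G>0$, the points $\pm x_g=\pm g/G$ lie in $D$. By the mean value theorem, for some values $\xi_1,\xi_2$ of $t$,
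\[
 F_1(x_g)-2F_1(0)+F_1(-x_g)=(\Delta a)\kappa(\xi_1)G^2,\qquad
 F_2(x_g)-F_2(0)=\Delta(a^2)\kappa(\xi_2)G .
\]
On the bounded range of $t$, $\kappa$ lies between two positive constants. So $vG^2$ and $\Delta(a^2)G$ are $O(\delta)$, which is also true when $G=0$. Therefore $\nabla^2F_1$ and $\nabla F_2$ are $O(\delta)$. Taylor's formula gives $\nabla F_1(0)^Tx=O(\delta)$ on $D$, and hence $\nabla F_1=O(\delta)$ everywhere.

The formula for $\nabla F_1$ and $0<h<1$ now give $\|\Delta\beta_s\|\le C\delta+vG$. The remaining inequality in \eqref{eq:mechanism} follows from
\begin{equation}\label{eq:cube}
 \delta\ge|a^3-a'^3|=v(a^2+aa'+a'^2)\ge v\max\{v^2/4,\ 3a^2/4\}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cell}]
The untruncated moments $\mu_{\theta,j}(x)=\int y^jq_\theta(y\mid x)\,dy$, $0\le j\le3$, form the vector $\Psi(z_\theta(x))$, where
\[
 \Psi(t,M,V,s)=\Phi(t)\big(1,\ M,\ V+M^2,\ s\kappa(t)+3MV+M^3\big).
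\]
Since $\kappa>0$, we can solve for $t,M,V,s$ in turn. Thus $\Psi$ is a diffeomorphism of $\R^4$ onto $(0,1)\times\R^3$, and its inverse is Lipschitz on compact sets. So there is a fixed $c_*>0$ such that every pair $\theta,\theta'$ has an index $j$ and a point $x_*$ with
\[
 |\Delta\mu_j(x_*)|\ge3c_*\delta .
\]
By the chain rule and Lemma~\ref{lem:markov},
\[
 \nabla\Delta\mu=\Psi'(z_\theta)\,\nabla\Delta z+\{\Psi'(z_\theta)-\Psi'(z_{\theta'})\}\,\nabla z_{\theta'}=O(\delta).
\]
Fix cells so small that each $\Delta\mu_j$ varies by at most $c_*\delta$ on each cell. By Lemma~\ref{lem:density},
\[
 |\Delta\mu_j-\Delta\tau_j|\le C\delta\int_{|y|>L}|y|^3e^{-cy^2}\,dy\le c_*\delta
\]
for a fixed large $L$. Both choices are independent of the pair, because every bound is proportional to $\delta$. The cell containing $x_*$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
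The upper bound follows by integrating the square of the root-density bound in Lemma~\ref{lem:density}, since the root $\sqrt{\Phi(-t)}$ of the nonresponse mass is also Lipschitz in $t$. For the lower bound, take $j$ and $B$ from Lemma~\ref{lem:cell}. As $|T_j|\le L^3$ and the $L^1$ distance between two laws is at most twice their Hellinger distance,
\[
 c_*\delta\,\ell/J\le\Big|\int_B\Delta\tau_j\,f\,d\nu\Big|
 =\big|\Delta\E\{\one_B(X)T_j\}\big|\le2L^3H_f(\theta,\theta').\qedhere
\]
\end{proof}

\section{The inverse modulus and the matching path}\label{app:geometry}
\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
By \eqref{eq:mechanism}, $vG=(v\cdot vG^2)^{1/2}\le C\delta^{2/3}$. Since $\delta$ is bounded, $\|\Delta\beta_s\|\le C\delta^{2/3}$. For the linear cases, label the special parameter $\theta$. If $G=0$, then $vG=0$. If $G\ge g_0$, then $vG\le C\delta/g_0$. If $|a|\ge a_0$, then $v\le4\delta/(3a_0^2)$ by \eqref{eq:cube}. In each case $\|\Delta\beta_s\|\le C\delta$. Now apply Theorem~\ref{thm:metric}.
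\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Both parameters tend to the base point of Assumption~\ref{ass:weak} as $r\to0$, and their slopes and signs can be read from the definition. They share the index $t$. Subtracting the first from the second gives
\begin{align*}
 M_2-M_1&=r\{\lambda(t_0+rx_1)-\lambda(t_0)+h_0rx_1\}=O(r^3),\\
 V_2-V_1&=3r^2\{h_0-h(t_0+rx_1)\}=O(r^3),\\
 a_2^3-a_1^3&=7r^3 .
\end{align*}
Thus $7r^3\le\delta\le Cr^3$, and Theorem~\ref{thm:metric} gives the distance bounds. For the last assertion, take $r=c\epsilon^{1/3}$, replace $x_1$ by $x_j$, and use Theorem~\ref{thm:modulus}.
\end{proof}

\section{Risk bounds and support separation}\label{app:risk}
We use the inequality of \citet{Hoeffding1963}: the average of $n$ independent centered variables bounded by $K$ exceeds $s$ in absolute value with probability at most $2e^{-ns^2/(2K^2)}$.

\begin{proof}[Proof of Theorem~\ref{thm:estimator}]
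Put $p=\ell/J$, and let $\mathcal E$ be the event that every cell contains at least $np/2$ of the $X_i$. The criterion $W_n(\theta)$ at the truth is the largest of $4J$ absolute averages of centered variables bounded by $2L^3$. Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
 \Prob(\mathcal E^c)\le2Je^{-np^2/8},\qquad
 \Prob\{W_n(\theta)>s/\sqrt n\}\le8Je^{-s^2/(8L^6)} .
\end{equation}
Choose $\vartheta\in\Theta_n$ within $n^{-1/2}$ of $\theta$. By Lemma~\ref{lem:density}, $|\tau_{\vartheta,j}-\tau_{\theta,j}|\le Cn^{-1/2}$, so
\[
 W_n(\widehat\theta_n)\le W_n(\vartheta)\le W_n(\theta)+Cn^{-1/2}.
\]
Apply Lemma~\ref{lem:cell} to the realized pair $(\widehat\theta_n,\theta)$. On $\mathcal E$, the resulting $j$ and $B$ satisfy
\begin{align*}
 \frac{pc_*}2\,\delta(\widehat\theta_n,\theta)
 &\le\Big|\frac1n\sum_{i=1}^n\one_B(X_i)\{\tau_{\widehat\theta_n,j}(X_i)-\tau_{\theta,j}(X_i)\}\Big|\\
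 &\le W_n(\widehat\theta_n)+W_n(\theta)\le2W_n(\theta)+Cn^{-1/2}.
\end{align*}
With \eqref{eq:hoeffding}, this gives $\Prob\{\delta(\widehat\theta_n,\theta)>w/\sqrt n\}\le A(e^{-cw^2}+e^{-cn})$, where $A$ is enlarged to cover small $w$. Because $\delta$ is bounded, the event is empty unless $w^2\le Cn$, so the second term is absorbed in the first. Integrating the tail completes \eqref{eq:tail}. Theorems~\ref{thm:metric} and~\ref{thm:modulus} give the other assertions.
\end{proof}

The lower bounds use Le Cam's two-point inequality. Let $P,P'$ be the laws of $n$ observations under two parameters with $H=H_f\le1$. By Cauchy--Schwarz, the two error probabilities of any test sum to at least
\begin{equation}\label{eq:lecam}
 \int\min(dP,dP')\ge\tfrac12\Big(\int\sqrt{dP\,dP'}\Big)^2
 =\tfrac12(1-H^2/2)^{2n}\ge\tfrac12e^{-2nH^2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
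Integrating \eqref{eq:slopetail} gives the upper bound. For the lower bound, take $r=r_0n^{-1/6}$ in Theorem~\ref{thm:path}, with a fixed $r_0$ so small that the pair lies in $\Theta$ and $nH_f^2\le1$ for all $n$. Given an estimator, test by choosing the nearer slope vector. An error forces a loss of at least $(h_0r^2/2)^2$. By \eqref{eq:lecam}, one of the two risks is at least $e^{-2}h_0^2r_0^4n^{-2/3}/16$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transition}]
Apply \eqref{eq:mechanism} with $\theta'=\widehat\theta_n$ to get
\[
 \|\widehat\beta_s-\beta_s\|^2\le C\big[\delta^2+\min\{G^2\delta^{2/3},\ \delta^2/G^2\}\big].
\]
Take expectations, using $\E\delta^2\le C/n$ and Jensen's bound $\E\delta^{2/3}\le Cn^{-1/3}$. In the linear cases $\|\widehat\beta_s-\beta_s\|\le C\delta$, so \eqref{eq:tail} gives the tail bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
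On $\Theta(b_n)$, the threshold rule errs only if $\|\widehat\beta_s-\beta_s\|\ge b_n/2$. By \eqref{eq:slopetail}, this has probability at most $Ae^{-cnb_n^3}$.

If $n^{1/3}b_n$ does not tend to infinity, then $nb_n^3\le K$ along a subsequence. Along any such subsequence, take $r=(b_n/h_0)^{1/2}\to0$ in Theorem~\ref{thm:path}. Eventually both parameters lie in $\Theta(b_n)$, with supports $\varnothing$ and $\{1\}$, and $nH_f^2\le CK$ for every $f$. A support rule yields a test between them. By \eqref{eq:lecam}, it errs with probability at least $\frac14e^{-2CK}$ at one of the two.
\end{proof}

\section{The restricted classes}\label{app:restricted}
\begin{proof}[Proof of Proposition~\ref{prop:restricted}]
Choose $\Theta_n$ inside the subclass; the proof of \eqref{eq:tail} is unchanged. The arguments of Appendix~\ref{app:risk} then give both conclusions, with $\eta=k/(2k+2)$, from two facts:
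\begin{itemize}
\item[(a)] $\|\Delta\beta_s\|\le C\delta^{k/(k+1)}$ on the subclass;
\item[(b)] for small $r$, the subclass contains a pair with slope vectors $0$ and $(c_1r^k,0,\dots,0)$, for a fixed $c_1\ne0$, and with $\delta\le Cr^{k+1}$.
\end{itemize}
Replacing $(a,m)$ by $(-a,-m)$ in both parameters preserves $\delta$, so it suffices to treat one sign. For $k=2$, fact (a) was proved in Appendix~\ref{app:geometry}, and Theorem~\ref{thm:path} supplies (b) in case (i).

In cases (ii) and (iii), take
\[
 \sigma=\sigma'=\sigma_0,\quad t=t'=t_0+rx_1,\quad m=0,\quad
 m'=(a-a')\{\lambda(t_0)-h_0rx_1\}.
\]
The first slope of $\theta'$ is $(a'-a)h_0r$. The subtractions in the proof of Theorem~\ref{thm:path} now give
\[
 \delta\le C\big(vr^2+|a^2-a'^2|+|a^3-a'^3|\big).
\]
The choice $(a,a')=(-r,r)$ gives (b) with $k=2$ in case (ii). The choice $(a,a')=(r^2,2r^2)$ gives (b) with $k=3$ in case (iii).

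It remains to prove (a) with $k=3$ in case (iii). There, the function $F_2$ in Lemma~\ref{lem:markov} equals $-\Delta(a^2)h(t)$ and is $O(\delta)$. Since $h$ is bounded below on the range of $t$ and $aa'\ge0$, we get $v^2\le|a^2-a'^2|\le C\delta$. Hence $vG=(v\cdot vG^2)^{1/2}\le C\delta^{3/4}$, and \eqref{eq:mechanism} gives (a).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Andrews(1988)]{Andrews1988}
Andrews, D. W. K. (1988). Chi-square diagnostic tests for econometric models: theory. \emph{Econometrica} 56, 1419--1453.

\bibitem[Azzalini(1985)]{Azzalini1985}
Azzalini, A. (1985). A class of distributions which includes the normal ones. \emph{Scand. J. Statist.} 12, 171--178.

\bibitem[Birg\'e(2006)]{Birge2006}
Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 273--325.

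\bibitem[Brudnyi and Yomdin(2016)]{BrudnyiYomdin2016}
Brudnyi, A. and Yomdin, Y. (2016). Norming sets and related Remez-type inequalities. \emph{J. Aust. Math. Soc.} 100; arXiv:1312.6050.

\bibitem[Calvi and Levenberg(2008)]{CalviLevenberg2008}
Calvi, J.-P. and Levenberg, N. (2008). Uniform approximation by discrete least squares polynomials. \emph{J. Approx. Theory} 152, 82--100.

\bibitem[Dom\'inguez and Lobato(2004)]{DominguezLobato2004}
Dom\'inguez, M. A. and Lobato, I. N. (2004). Consistent estimation of models defined by conditional moment restrictions. \emph{Econometrica} 72, 1601--1615.

\bibitem[Doss et~al.(2023)]{Doss2023}
Doss, N., Wu, Y., Yang, P. and Zhou, H. H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51; arXiv:2002.05818.

\bibitem[Hallin and Ley(2014)]{HallinLey2014}
Hallin, M. and Ley, C. (2014). Skew-symmetric distributions and Fisher information: the double sin of the skew-normal. \emph{Bernoulli} 20, 1432--1453.

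\bibitem[Heckman(1979)]{Heckman1979}
Heckman, J. J. (1979). Sample selection bias as a specification error. \emph{Econometrica} 47, 153--161.

\bibitem[Heinrich and Kahn(2018)]{HeinrichKahn2018}
Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Ann. Statist.} 46, 2844--2870.

\bibitem[Hoeffding(1963)]{Hoeffding1963}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem[Lee and Chesher(1986)]{LeeChesher1986}
Lee, L.-F. and Chesher, A. (1986). Specification testing when score test statistics are identically zero. \emph{J. Econometrics} 31, 121--149.

\bibitem[Rotnitzky et~al.(2000)]{RCBR2000}
Rotnitzky, A., Cox, D. R., Bottai, M. and Robins, J. (2000). Likelihood-based inference with singular information matrix. \emph{Bernoulli} 6, 243--284.

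\bibitem[Sampford(1953)]{Sampford1953}
Sampford, M. R. (1953). Some inequalities on Mill's ratio and related functions. \emph{Ann. Math. Statist.} 24, 130--132.

\bibitem[Song(2026)]{Song2026}
Song, Z. (2026). Minimax slope estimation and support recovery under weak Gaussian selection. arXiv:2610.24749.

\bibitem[Wei et~al.(2023)]{Wei2023}
Wei, Y., Mukherjee, S. and Nguyen, X. (2023). Minimum $\Phi$-distance estimators for finite mixing measures. arXiv:2304.10052.

\bibitem[Wu and Yang(2020)]{WuYang2020}
Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48, 1981--2007.
\end{thebibliography}
\end{document}
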